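\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\n}{\nabla}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{{\bf On the existence and uniqueness of gravitating global monopoles}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider static solutions of the Einstein equations coupled to a scalar field with Mexican hat potential. The only parameter is $\g=8\pi G\eta^2$, where $\eta$ is the symmetry breaking scale.\\
For $0<\g<3$ we prove that there is exactly one radial global monopole with positive profile. It has a horizon if and only if $\g>1$, and it is linearly stable under radial perturbations.\\
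For $\g\ge3$ we prove that the scalar field of every static solution is constant, with no assumption of symmetry or of decay.\\
This establishes the picture found numerically by Liebling and by Maison and Liebling in 1999.
\end{abstract}

\section*{Introduction}

This paper deals with the problem
\begin{equation}\label{P}\tag{$\mathcal P$}
\left\{
\begin{array}{l}
(r\mu)'=U-\frac\g2\,\mu\,(rf')^2,\\[1mm]
r\mu\,(rf')'+U\,rf'=\big(2-r^2(1-f^2)\big)f,\\[1mm]
f(0)=0,\quad \mu(0)=1,\quad f(r)>0\ \hbox{ for } r>0,
\end{array}
\right.
\end{equation}
where $\g>0$ and
$$U=1-\g f^2-\g r^2V(f),\qquad V(f)=\tfrac14(1-f^2)^2 .$$
We look for $f\in C^2$ and $\mu\in C^1$ on $[0,+\infty[$. Nothing is prescribed at infinity, and $\mu$ is allowed to vanish.

The problem comes from the Einstein equations coupled to an $\R^m$-valued field $\Phi$ with potential $\frac\lambda4(|\Phi|^2-\eta^2)^2$. If the field is measured in units of $\eta$ and lengths in units of $(\lambda\eta^2)^{-1/2}$, these equations become
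\begin{equation}\label{eq:einstein}
\Ric_{\bf g}=\g\big(d\Phi\otimes d\Phi+V(|\Phi|)\,{\bf g}\big),\qquad \Box_{\bf g}\Phi=-(1-|\Phi|^2)\Phi,
\end{equation}
with $\g=8\pi G\eta^2$. For $m=3$, the ansatz
$$\Phi=f(r)\frac{x}{|x|},\qquad {\bf g}=-\s^2\mu\,dt^2+\frac{dr^2}{\mu}+r^2d\Omega^2$$
reduces them to the equations in \eqref{P} together with $\s'=\frac\g2rf'^2\s$ (see \cite{L,ML}). We normalize $\s(0)=1$. Solutions of \eqref{P} are called {\it global monopoles}, and a zero of $\mu$ is a {\it horizon}.

Gravitating global monopoles were introduced by Barriola and Vilenkin \cite{BV}, who found that the far field is a cone with deficit solid angle $4\pi\g$. Harari and Loust\'o \cite{HL} computed the core numerically and observed that its mass is negative. Linde \cite{Lin} and Vilenkin \cite{V} argued that for large $\g$ the core cannot remain static and has to inflate.\\
The range of existence was explored numerically by Liebling \cite{L}. He found monopoles without horizon for $\g<1$, monopoles with a cosmological horizon for $1<\g\lesssim3$, and none beyond. The computations indicate exactly one monopole for each $\g<3$, stable under radial perturbations (Maison and Liebling \cite{ML}). The value $3$ was explained in \cite{ML}, and by Bronnikov, Meierovich and Podolyak \cite{BMP}, as the point where the equation linearized at de Sitter space has a positive bounded solution. The paper \cite{BMP} also shows that there is at most one horizon and that the core mass is negative, and it discusses the threshold $\g=1$.\\
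A linearization at $f=0$ says nothing about solutions of finite amplitude. To our knowledge, existence, uniqueness and stability in the range $0<\g<3$, as well as nonexistence for $\g\ge3$, have remained unproved. For the flat equation, which corresponds to $\g=0$, we refer to \cite{FG}.

Our first result is the following.

\begin{theorem}\label{th:1}
Let $0<\g<3$. Then problem \eqref{P} has exactly one solution.
\end{theorem}

For the complementary range we need no symmetry. By a {\it static solution} we mean a connected Riemannian $3$-manifold $(M,h)$, possibly with boundary and complete as a metric space, together with $N:M\to\R$ and $\Phi:M\to\R^m$, such that: all data are smooth up to the boundary; $N>0$ in the interior and $N=0$ on $\partial M$; ${\bf g}=-N^2dt^2+h$ and $\Phi$ solve \eqref{eq:einstein}. Any number of black hole or cosmological horizons is thus allowed.

\begin{theorem}\label{th:2}
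Let $\g\ge3$ and $m\ge1$. Then $\Phi$ is constant in every static solution. In particular, problem \eqref{P} has no solution.
\end{theorem}

By Theorem \ref{th:1}, the constant $3$ is optimal for every $m\ge3$. The closest earlier results are the Liouville theorems of Reiris \cite{R} and of Colombo, Freitas, Mari and Rigoli \cite{CFMR}. In our notation, the latter requires ${\rm Hess}\,V+\g V\,{\rm Id}\ge0$ on the range of $\Phi$. For $m=1$ this inequality holds on all of $\R$ exactly when $\g\ge4$. For $m\ge2$ it fails just inside the unit sphere, whatever $\g$ is.

Next we describe the monopole.

\begin{theorem}\label{th:3}
Let $0<\g<3$, let $(f,\mu)$ solve \eqref{P}, and let $R\in\,]0,+\infty]$ be the first zero of $\mu$. Then $f'>0$ and $0<1-f^2<5/r^2$ in $]0,R[$, and $f(r)\to1$ as $r\to+\infty$. Moreover:
\begin{enumerate}
\item if $\g\le1$, then $R=+\infty$, $\s$ is bounded, and $\mu=1-\g+d/r+O(r^{-2})$ at infinity for some $d>0$;
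\item if $\g>1$, then $\g/(\g-1)<R^2<+\infty$, $\mu'(R)<0$, and $\mu<0$ in $]R,+\infty[$.
\end{enumerate}
\end{theorem}

Finally we consider radial perturbations $e^{i\omega t}\zeta(r)$ of $f$ in the static region $]0,R[$. After elimination of the metric they obey
$$-(\s r^2\mu\zeta')'+\W\zeta=\omega^2\frac{r^2}{\s\mu}\zeta,\qquad \W=\s\big(2+r^2(3f^2-1)\big)+\g(\s\mu r^3f'^2)'$$
(the operator is that of \cite[(23)--(24)]{ML}, written there for $r\zeta$). The next result says that this operator has no negative spectrum.

\begin{theorem}\label{th:4}
Let $0<\g<3$ and let $(f,\mu)$ solve \eqref{P}. Then, for every $\zeta\in C^1_c(]0,R[)$ with $\zeta\not\equiv0$,
$$\int_0^R\big(\s r^2\mu\,\zeta'^2+\W\zeta^2\big)\,dr>0 .$$
\end{theorem}

We treat \eqref{P} by shooting on the slope $a=f'(0)$, a method used in \cite{BLP} for scalar field equations and in \cite{BFM,SWYM} for the Einstein--Yang--Mills equations. The main difficulty is uniqueness. In flat space two profiles can be compared through their quotient, but here each profile generates its own metric, and this contributes terms of both signs. We show that all these terms add up to a single function, which is positive as long as $f$ increases and stays below $1$ (Lemma \ref{le:key}). The proof rests on an identity of Pohozaev type, which bounds $\mu$ from below. The same function gives stability.\\
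Theorem \ref{th:2} starts from the Bochner formula, as do \cite{CFMR,R}. We keep the trace-free Hessian, in the manner of Obata \cite{O} and of Gidas and Spruck \cite{GS}, and add a divergence which turns the result into a sum of squares.

Two limits of these statements should be mentioned. Uniqueness concerns positive profiles. We will see that the sign condition is needed only up to the horizon, and is superfluous when there is no horizon, but we do not study the sign-changing solutions with a horizon found numerically for $\g<2/3$ in \cite{BMP,M}. Also, Theorem \ref{th:4} covers only radial perturbations.

Section \ref{se:cauchy} collects the properties of the Cauchy problem. In Section \ref{se:regular} we single out one value of the slope. In Section \ref{se:asym} we follow the corresponding solution to infinity and prove Theorems \ref{th:1}, \ref{th:3} and \ref{th:4}. Section \ref{se:non} contains the proof of Theorem \ref{th:2}.

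Throughout the paper a dot stands for $r\frac{d}{dr}$, and $c$ denotes positive constants whose value may vary.

\section{The Cauchy problem}\label{se:cauchy}

Set $p=rf'$ and $Y=r^2(1-f^2)$. For $a\in\R$ we consider
\begin{equation}\label{C}\tag{$\mathcal C$}
\left\{
\begin{array}{l}
\dot\mu=U-\mu-\frac\g2\mu p^2,\\[1mm]
\mu\dot p=(2-Y)f-Up,\\[1mm]
f(0)=0,\quad f'(0)=a,\quad\mu(0)=1 .
\end{array}
\right.
\end{equation}
The system is singular at $r=0$ and where $\mu=0$. Both singularities are covered by the following standard fact (compare \cite[Proposition 1]{BFM}).

\begin{lemma}\label{le:fuchs}
Let $\lambda_1,\lambda_2>0$ and let $G_0,G_1,G_2$ be analytic near $(0,z_0,0)$. The system
$$\frac{dz}{ds}=G_0(s,z,y),\qquad s\frac{dy_i}{ds}=-\lambda_iy_i+sG_i(s,z,y),\quad i=1,2,$$
has a local solution with $z(0)=z_0$, $y(0)=0$, which is analytic in $(s,z_0)$. Every solution tending to $(z_0,0)$ as $s\to0^+$, or as $s\to0^-$, coincides with it on that side.
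\end{lemma}
\begin{proof}
Such solutions are those of $z(s)=z_0+s\int_0^1G_0\,d\tau$, $y_i(s)=s\int_0^1\tau^{\lambda_i}G_i\,d\tau$, with the $G_j$ evaluated at $(\tau s,z(\tau s),y(\tau s))$. For small $|s|$ the right-hand side is a contraction, both on continuous and on holomorphic functions.
\end{proof}

At the origin we take $s=r$ and
$$z=\tfrac13(f'+2f/r),\qquad y_1=f'-f/r,\qquad y_2=(\mu-1)/r .$$
The equations read
\begin{align*}
(r^2y_2)'&=U-1-\tfrac\g2\mu p^2,\\
\mu(r^2f''+2rf'-2f)&=(\mu-1)(p-2f)-(U-1)p-Yf .
\end{align*}
Both right-hand sides are $r^2$ times a polynomial in $(r,z,y)$, so Lemma \ref{le:fuchs} applies with $\lambda_1=3$, $\lambda_2=2$ and $z_0=a$. Hence \eqref{C} has a unique local solution $(f_a,\mu_a)$. We call $[0,R_a[$ the maximal interval where it exists with $\mu_a>0$. There it is analytic in $(r,a)$. By uniqueness, $f_a$ is odd and $\mu_a$ is even in $r$, and $f_{-a}=-f_a$.

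We now list the identities we shall use. They hold whatever the sign of $\mu$. Since $\dot\s=\frac\g2p^2\s$, the equations can be written as
\begin{equation}\label{eq:flux}
(\s r\mu)'=\s U,\qquad J'=\s(2-Y)f,\quad\hbox{where } J=\s r\mu p .
\end{equation}
In particular $\mu\le1$, because $U\le1$ and $\s$ is nondecreasing. Define $\nu$ by
\begin{equation}\label{eq:nu}
2\nu=\mu-U-\tfrac\g2\mu p^2 .
\end{equation}
From \eqref{C} and $\dot U=-\g(2-Y)fp-2\g r^2V$ we get $\dot\nu=\g r^2V-(1+\frac\g2p^2)\nu$. This gives the Pohozaev type identity
\begin{equation}\label{eq:poh}
\s r\nu=\g\int_0^r\s s^2V(f)\,ds>0,
\end{equation}
which is a form of the $tt$ Einstein equation (compare \cite[(39)]{BMP}). It follows that
\begin{equation}\label{eq:cons}
\s r(\mu+\nu)=\int_0^r\s(1-\g f^2)\,ds,\qquad(\s^2\mu)'=-\frac{2\s^2\nu}{r}<0 .
\end{equation}
Finally, the energy $\E=V(f)+f^2/r^2-\frac12\mu f'^2$ satisfies
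\begin{equation}\label{eq:energy}
\g r^2\E=1-\mu+2\nu,\qquad\dot\E=(2\mu-\nu)f'^2-2f^2/r^2 .
\end{equation}

We say that a solution of \eqref{C} is {\it regular} if either $R_a=+\infty$, or $f_a'$ is bounded in $[0,R_a[$. Every solution of \eqref{P} is regular.

\begin{lemma}\label{le:horizon}
Assume that $R=R_a<+\infty$ and that $f$ is bounded in $[0,R[$. Then $\mu\to0$ as $r\to R$. If the solution is regular, then it has a unique local $C^2\times C^1$ continuation through $R$. This continuation is analytic, and $R\mu'(R)=U(R)<0$.
\end{lemma}
\begin{proof}
Since $(r\mu)'\le1$, $\mu$ has a limit at $R$. If this limit were positive, $p$ would solve a linear equation with bounded coefficients near $R$, and the solution would continue with $\mu>0$. So $\mu\to0$.

If $p$ is bounded, so is $\s$, and \eqref{eq:nu}, \eqref{eq:poh} give $U(R)=-2\nu(R)<0$. Put $s=r-R$, $z=f$ and
$$y_1=\frac{r\mu}{s}-U,\qquad y_2=\frac{r\mu p}{s}-(2-Y)f .$$
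We have $(r\mu)'=U-\frac\g2\mu p^2$ and $(r\mu p)'=(2-Y)f-\frac\g2\mu p^3$. Hence $y\to0$ as $s\to0^-$, and also as $s\to0^+$ for any continuation. Moreover
$$\mu=\frac{s(y_1+U)}{r},\qquad p=\frac{y_2+(2-Y)f}{y_1+U}$$
are analytic in $(s,z,y)$ near $(0,f(R),0)$. So Lemma \ref{le:fuchs} applies with $\lambda_1=\lambda_2=1$.
\end{proof}

For $a>0$ let
$$T_a=\sup\{r<R_a\mid f_a'>0\hbox{ and }f_a<1\hbox{ in }[0,r]\}.$$
The function $a\mapsto T_a$ is positive and lower semicontinuous. We split $]0,+\infty[$ into three sets:
\begin{itemize}
\item $a\in\A_-$ if $T_a<R_a$ and $f_a'(T_a)=0$;
\item $a\in\A_0$ if $T_a=R_a$ and the solution is regular;
\item $a\in\A_+$ if either $T_a<R_a$, $f_a(T_a)=1$ and $f_a'(T_a)>0$, or $T_a=R_a<+\infty$ and $f_a'$ is unbounded.
\end{itemize}

\begin{lemma}\label{le:minus}
If $a\in\A_-$, then $Y(T_a)\ge2$. To the right of $T_a$, the function $J$ is negative and decreasing as long as $f>0$ and $r<R_a$. The set $\A_-$ is open.
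\end{lemma}
\begin{proof}
Since $J'(T_a)\le0$, we have $Y(T_a)\ge2$ by \eqref{eq:flux}. Then $f(T_a)<1$ and $Y'(T_a)>0$, so $Y>2$ and $J<0$ just after $T_a$. While $f>0$ and $J<0$, the function $Y$ increases and therefore $J$ decreases. In particular there is $r_1<R_a$ with $f<1$ in $[0,r_1]$ and $f'(r_1)<0$, and these conditions persist for nearby slopes.
\end{proof}

\begin{proposition}\label{pr:A0}
Let $a>0$. If the solution of \eqref{C} is regular and $f>0$ in $]0,R_a[$, then $a\in\A_0$. If $R_a=+\infty$, then $a\in\A_0$ with no assumption on the sign of $f$.
\end{proposition}
\begin{proof}
Suppose that $f>0$ and $T_a<R_a$. Then $|J|$ and $V(f)$ increase in $]T_a,R_a[$. For $a\in\A_-$ this follows from Lemma \ref{le:minus}. In the other case it follows from \eqref{eq:flux}, because $Y<0$ while $f>1$. If $R_a<+\infty$, we contradict $J\to0$, which holds by Lemma \ref{le:horizon}. If $R_a=+\infty$, then $(r\mu)'\le U\to-\infty$, against $\mu>0$.

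For the second statement it only remains to exclude that $R_a=+\infty$ and $a\in\A_-$. The function $\Theta=(2\mu-\nu)/(r\sqrt\mu)$ satisfies
$$\sqrt\mu\,\Theta'=-\frac1{r^2}\Big(2\mu+\frac{\nu^2}\mu+\g\mu p^2+\g r^2V\Big)\le-\frac{\Theta^2}3 .$$
Since $\mu\le1$, a negative value of $\Theta$ would cause blow-up at a finite radius. Hence $2\mu\ge\nu$. Let $\ell=f(T_a)\in\,]0,1[$. By \eqref{eq:energy}, $\E-\ell^2/r^2$ strictly increases while $|f|<\ell$. This function equals $V(\ell)$ at $T_a$, and it is at most $V(\ell)$ wherever $|f|=\ell$. Therefore $|f|<\ell$ for all $r>T_a$, and again $U\to-\infty$.
\end{proof}

\begin{proposition}\label{pr:dich}
Let $a\in\A_0$ and $R=R_a$. If $\g\le1$, then $R=+\infty$ and $f\to1$. If $\g>1$, then $R<+\infty$, $Y(R)\ge2$ and $R^2>\g/(\g-1)$.
\end{proposition}
\begin{proof}
If $R=+\infty$, the limit of $U$ cannot be negative, since $(r\mu)'\le U$. This forces $f\to1$ and $\g\le1$.

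Let $R<+\infty$. At $R$ we have $(2-Y)f=Up\le0$, so $Y(R)\ge2$. The function $\psi(f)=\g(1-f^2)/(4f)$ is decreasing, so \eqref{eq:flux} gives in $]0,R[$
$$\big(\s r\mu-\psi(f)J\big)'>\s\big(U-\psi(f)f(2-Y)\big)=\s\Big(1-\frac\g2(1+f^2)\Big).$$
The function differentiated on the left tends to $0$ at both ends. As $f$ increases, we obtain $\g(1+f(R)^2)>2$, that is $1-f(R)^2<2(\g-1)/\g$. Together with $Y(R)\ge2$, this gives $\g>1$ and $R^2>\g/(\g-1)$.
\end{proof}

\section{Regular solutions: uniqueness and existence}\label{se:regular}

In this section we show that $\A_0$ has at most one element, and exactly one if $\g<3$. We work in $]0,T_a[$, where we set
$$q=\frac{rf'}{f}>0,\qquad u=\g f^2,\qquad v=1-u,\qquad b=\g(1-f^2)>0 .$$
Then $q(0^+)=1$, $U=v-bY/4$, and
\begin{equation}\label{eq:sys}
\begin{aligned}
\mu\dot q&=2-Y-Uq-\mu q^2,&\qquad\dot\mu&=U-\mu-\tfrac12u\mu q^2,\\
\dot U&=-uq(2-Y)-\tfrac12bY,&\dot u&=2uq,\qquad\dot Y\le2Y .
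\end{aligned}
\end{equation}

\subsection{A pointwise inequality}

Our aim is to prove that the function
\begin{equation}\label{eq:Gamma}
\Gamma=\frac{2r^2}{\g}+2q(2-Y)-Uq^2
\end{equation}
is positive. We first bound $Y$ and $q$.

\begin{lemma}\label{le:Y}
For every $a>0$ we have $Y<5$ in $]0,T_a[$.
\end{lemma}
\begin{proof}
Let $Z=\mu q>0$. Since $\mu\le1$, we have $\mu q^2\ge Z^2\ge2Z-1$. So, by \eqref{eq:sys},
$$\dot Z\le2-Y-Z-\mu q^2\le3-Y-3Z .$$
Using $\dot Y\le2Y$, we see that $r^3(Z+Y/5-1)$ is nonincreasing. It vanishes at $0$, hence $Y\le5(1-Z)<5$.
\end{proof}

\begin{lemma}\label{le:q}
Let $a>0$. In $]0,T_a[$ we have $vq<1$ wherever $b\le3v$, and $vq<2$ wherever $U\ge0$.
\end{lemma}
\begin{proof}
Consider the subsets $I_1=\{b\le3v\}$ and $I=I_1\cup\{U\ge0\}$ of $]0,T_a[$. On $I$ we have $0<v<1$. Since $b-3v=\g-3+2u$ increases, $I_1$ is either empty or an interval starting at $0$. At a zero of $U$ outside $I_1$ we have $Y=4v/b<4/3$, and then $\dot U<0$ by \eqref{eq:sys}. Therefore $I$ too is an interval starting at $0$.

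Put $\Pi=vq$, so that $\Pi(0^+)=1$. Let $r\in I$ be such that $\Pi\le2$ in $]0,r]$. In this interval $(\s v)^{\displaystyle\cdot}=\s uq(\Pi/2-2)<0$, so \eqref{eq:cons} gives $\mu+\nu\ge v$. By \eqref{eq:nu} we also have $\mu\ge U+2\nu$. Eliminating $\nu$,
\begin{equation}\label{eq:lower}
3\mu\ge2v+U .
\end{equation}
Since $(1+u)q^2>\Pi^2$, we deduce from \eqref{eq:sys} that
$$\mu\dot\Pi=v(2-Y)-U\Pi-(1+u)\mu q^2<\Psi(\Pi),$$
where $\Psi(x)=v(2-Y)-Ux-\frac13(2v+U)x^2$. Now
\begin{align*}
\Psi(1)&=\tfrac13Y(b-3v)\le0&&\hbox{in }I_1,\\
\Psi(2)&=-\tfrac23v-vY-\tfrac{10}3U<0&&\hbox{in }I\setminus I_1 .
\end{align*}
Suppose $I_1\ne\emptyset$. For small $r$ we have $U>0$, so $\Psi$ decreases for $x>0$, and $\dot\Pi<0$ wherever $\Pi\ge1$. Since $\Pi(0^+)=1$, this implies $\Pi<1$ for small $r$. By the first inequality above, $\Pi$ cannot reach $1$ in $I_1$. In all cases, by the second inequality, $\Pi$ cannot reach $2$ in $I\setminus I_1$.
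\end{proof}

The proof also shows that \eqref{eq:lower} holds in the whole of $I$.

\begin{lemma}\label{le:key}
For every $a>0$ we have $\Gamma>0$ in $]0,T_a[$.
\end{lemma}
\begin{proof}
Since $r^2/\g=Y/b$ and $2/b+bq^2/4\ge\sqrt2\,q$,
$$\Gamma=Y\Big(\frac2b+\frac{bq^2}4-2q\Big)+q(4-vq)\ge q\big[4-vq-(2-\sqrt2)Y\big].$$
If $b\le3v$, Lemmas \ref{le:Y} and \ref{le:q} show that the square bracket exceeds $5\sqrt2-7>0$.\\
If $b>3v$ and $U\ge0$, then $Y\le4v/b<4/3$ and $vq<2$, so the bracket is again positive.\\
Let finally $b>3v$ and $U<0$. For $Y\le2$ the claim is clear from \eqref{eq:Gamma}. For $2<Y<5$ we use $-U/b>Y/4-1/3>0$ and obtain, with $x=bq$,
$$b\,\Gamma>\Big(\frac Y4-\frac13\Big)x^2-2(Y-2)x+2Y .$$
A quarter of the discriminant of this polynomial in $x$ equals $\frac12Y^2-\frac{10}3Y+4$. This is a convex function of $Y$, with value $-\frac23$ at $Y=2$ and $-\frac16$ at $Y=5$. So it is negative, and $\Gamma>0$.
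\end{proof}

\subsection{Monotonicity in the slope: uniqueness result}

\begin{lemma}\label{le:mono}
Let $a>0$ and $\varphi=\partial_af$. In $]0,T_a[$ we have $\varphi>0$ and
\begin{equation}\label{eq:dmu}
\partial_a\mu=-\g\mu p\varphi .
\end{equation}
Moreover $W=\s r\mu f^2\,\partial_aq$ is positive and increasing in $]0,T_a[$.
\end{lemma}
\begin{proof}
Set $\chi=\partial_a\mu$ and note that $\partial U/\partial f=-\g(2-Y)f$. From \eqref{C},
\begin{align*}
\dot\chi&=-\g(2-Y)f\varphi-(1+\tfrac\g2p^2)\chi-\g\mu p\dot\varphi,\\
(\mu p)^{\displaystyle\cdot}&=(2-Y)f-(1+\tfrac\g2p^2)\mu p .
\end{align*}
Hence $\s r(\chi+\g\mu p\varphi)$ is constant. It vanishes at $0$, which proves \eqref{eq:dmu}.

Differentiating the second equation in \eqref{C} with respect to $a$, we get
$$\mu\ddot\varphi+U\dot\varphi+\chi\dot p-\g(2-Y)fp\varphi=(2-Y+2r^2f^2)\varphi .$$
Here $\chi\dot p=-\g p\varphi\,((2-Y)f-Up)$ by \eqref{eq:dmu}. Recalling \eqref{eq:flux} and \eqref{eq:Gamma}, we arrive at
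$$(\s r^2\mu\varphi')'=\s(2-Y+u\Gamma)\varphi,\qquad(\s r^2\mu f')'=\s(2-Y)f .$$
Since $W=\s r^2\mu(f\varphi'-f'\varphi)$, it follows that $W(0)=0$ and $W'=\s u\Gamma f\varphi$. We have $\varphi>0$ near the origin. By Lemma \ref{le:key}, both $W$ and $\varphi/f$ increase as long as $\varphi>0$. So $\varphi$ never vanishes in $]0,T_a[$.
\end{proof}

\begin{proposition}\label{pr:unique}
For every $\g>0$, the set $\A_0$ has at most one element.
\end{proposition}
\begin{proof}
Suppose that $a_1<a_2$ belong to $\A_0$, and label the corresponding quantities by $1$ and $2$. By lower semicontinuity, $T_a$ attains its minimum $\tau$ over $[a_1,a_2]$ at some $\alpha$. By Lemma \ref{le:mono}, at each point of $]0,\tau[$ the functions $f,q,p,\s$ increase with $a\in[a_1,a_2]$, while $\mu$ decreases.

If $\tau<\min(R_1,R_2)$, the inequalities $f_\alpha\le f_2$, $p_\alpha\ge p_1$, $\mu_\alpha\ge\mu_2$ and Lemma \ref{le:horizon} give $T_\alpha>\tau$, which is false. So $\tau=\min(R_1,R_2)$. We now use Proposition \ref{pr:dich}.

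If $\g\le1$, then $\tau=+\infty$. The quotient $f_2/f_1$ increases from $a_2/a_1>1$, because $q_2>q_1$. But it tends to $1$, a contradiction.

If $\g>1$, then $\tau<+\infty$, and $p_2$, $\s_2$ are bounded in $]0,\tau[$. By \eqref{eq:dmu},
$$0\le\log\frac{\mu_1}{\mu_2}=\g\int_{a_1}^{a_2}p\,\partial_af\,da\le\g\sup p_2 .$$
One of $\mu_1,\mu_2$ tends to $0$ at $\tau$, hence both do. On the other hand, $W(r)\ge W(\tau/2)\ge c$ for $r\in[\tau/2,\tau[$, uniformly in $a\in[a_1,a_2]$. Thus $\partial_aq\ge c/\mu_1$ there, and $q_2-q_1\to+\infty$ as $r\to\tau$. This contradicts the boundedness of $p_2$.
\end{proof}

\subsection{Case $0<\g<3$: existence result}

\begin{lemma}\label{le:nonempty}
If $0<\g<3$, then $\A_-$ is nonempty and bounded.
\end{lemma}
\begin{proof}
For $a=0$ the solution is de Sitter space: $f_0=0$ and $\mu_0=1-\g r^2/12$. The function $F=\partial_af|_{a=0}$ solves $(r^2\mu_0F')'=(2-r^2)F$, with $F(0)=0$ and $F'(0)=1$. Hence
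$$\big(r^4\mu_0\,(F/r)'\big)'=-\Big(1-\frac\g3\Big)r^3F .$$
If $F$ were positive in $]0,R_0[$, we would have $(F/r)'\le-c/\mu_0$ near $R_0$ and then $F\to-\infty$. So $F'(r_1)<0$ for some $r_1<R_0$. For small $a>0$ we get $f_a<1$ in $[0,r_1]$ and $f_a'(r_1)<0$, which means $a\in\A_-$.

Now let $a\in\A_-$. By Lemma \ref{le:minus}, $T_a>1$. At every point of $]0,1]$ where $q+r^2\le1$, \eqref{eq:sys} gives $\mu\dot q\ge2-r^2-2q>0$. Since $q(0^+)=1$, it follows that $q+r^2\ge1$ in $]0,1]$. This means $(\log(f/r))'\ge-r$, so $1>f(1)\ge a\exp(-1/2)$.
\end{proof}

\begin{lemma}\label{le:plus}
No point of $\A_+$ lies in the closure of $\A_-$.
\end{lemma}
\begin{proof}
Let $a\in\A_+$. If $f$ crosses the level $1$ with positive derivative, the claim follows from continuous dependence. So assume that $T_a=R_a=R<+\infty$ and that $p$ is unbounded. As $r\to R$ we have $\mu\to0$ and $f\to\ell\le1$. Thus $U,Y,v,b$ have limits at $R$, and $U(R)\le0$ by \eqref{eq:nu} and \eqref{eq:poh}.

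We claim that $U(R)<0$. Suppose that $U(R)=0$. If $Y(R)\ge2$, then $0<b\le2v$ at $R$, and Lemma \ref{le:q} shows that $p$ is bounded, which is false. If $Y(R)<2$, then $J$ is positive and increasing near $R$. But $\mu p^2\to0$ by \eqref{eq:nu}, and $\s^2\mu\le1$ by \eqref{eq:cons}, so $J^2=r^2(\s^2\mu)(\mu p^2)\to0$. The claim is proved.

Choose $\delta\in\,]0,R/2[$ and $\kappa,K>0$ such that $U\le-\kappa$ and $|(2-Y)f|\le K$ in the rectangle $D=\{|r-R|\le2\delta,\ |f-\ell|\le2\delta\}$. Given $\varepsilon>0$, we can find $r_0\in\,]R-\delta,R[$ with
$$|f(r_0)-\ell|<\delta,\qquad p(r_0)>K/\kappa,\qquad r_0\mu(r_0)<\varepsilon .$$
If $\alpha$ is close to $a$, then $r_0<T_\alpha$ and the solution with slope $\alpha$ satisfies the same inequalities. We follow this solution in $[r_0,R_\alpha[$. While $(r,f)\in D$, we have $\mu\dot p\ge\kappa p-K$, so $p$ increases. Moreover $(r\mu)'\le-\kappa-\frac\g2\mu p^2$, which implies
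$$(r\mu)'\le-\kappa,\qquad(\sqrt{r\mu}\,)'\le-\sqrt{\kappa\g r/2}\;f' .$$
Therefore $r-r_0\le\varepsilon/\kappa$ and $0\le f(r)-f(r_0)\le2\sqrt{\varepsilon/(\kappa\g R)}$. If $\varepsilon$ is small, both bounds are less than $\delta$, and the solution never leaves $D$. Then $p>0$ in $]0,R_\alpha[$, and $\alpha\notin\A_-$.
\end{proof}

\begin{proposition}\label{pr:exist}
If $0<\g<3$, then $\A_0$ consists of exactly one point $a^*$.
\end{proposition}
\begin{proof}
By Lemma \ref{le:nonempty}, $a^*=\sup\A_-$ is positive and finite. It is not in $\A_-$ by Lemma \ref{le:minus}, and it is not in $\A_+$ by Lemma \ref{le:plus}. So $a^*\in\A_0$, and we conclude by Proposition \ref{pr:unique}.
\end{proof}

\section{Asymptotic behaviour and stability of the monopole}\label{se:asym}

In this section $0<\g<3$, $(f,\mu)$ is the solution of \eqref{C} with slope $a^*$, and $R=R_{a^*}$.

\begin{proposition}\label{pr:small}
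If $\g\le1$, then $\s$ is bounded and $\mu=1-\g+d/r+O(r^{-2})$ at infinity, with $d>0$.
\end{proposition}
\begin{proof}
Here $R=+\infty$ and $0<b\le v$. Lemma \ref{le:Y} gives $U\ge-v/4$, and then $\mu\ge7v/12$ by \eqref{eq:lower}. From \eqref{eq:nu} we get $\frac\g2p^2\le1-U/\mu\le10/7$. Since $(\log\s)'=\frac\g2pf'$ and $1-f=O(r^{-2})$, we conclude that $\s=\s_\infty+O(r^{-2})$ with $\s_\infty$ finite.

As $r^2V=O(r^{-2})$, we have $U\to1-\g$, so $\mu\to1-\g$ by \eqref{eq:flux}. Likewise $\s r\nu=K+O(1/r)$ with $K>0$, by \eqref{eq:poh}. Integrating the second identity in \eqref{eq:cons} over $]r,+\infty[$, we obtain the expansion with $d=2K/\s_\infty$.
\end{proof}

\begin{proposition}\label{pr:large}
If $\g>1$, the solution extends uniquely to $[0,+\infty[$. For $r>R$ it satisfies $\mu<0$ and $0<f<\sqrt2$, and $f\to1$ at infinity.
\end{proposition}
\begin{proof}
By Lemma \ref{le:horizon} the solution crosses $R$. Let $]R,S[$ be the maximal interval where it exists with $\mu<0$. There $\E$ is nonincreasing, by \eqref{eq:energy} and \eqref{eq:poh}. Since $Y(R)\ge2$,
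$$V(f)\le\E\le\E(R)\le V(f(R))+\tfrac12f(R)^2\big(1-f(R)^2\big)=\tfrac14\big(1-f(R)^4\big)<\tfrac14 .$$
Hence $0<f<\sqrt2$ in $]R,S[$. Moreover, by Proposition \ref{pr:dich},
$$U=1-\g+\frac\g{r^2}\Big(Y-\frac{Y^2}4\Big)\le1-\g+\frac\g{R^2}=:-\kappa<0 .$$
Suppose $S<+\infty$. The equation $|\mu|\dot p=Up-(2-Y)f$ shows that $|p|$ decreases wherever $\kappa|p|>|(2-Y)f|$. So $p$ and $\s$ are bounded in $]R,S[$. Then $\s r\mu=\int_R^r\s U\,ds$ has a finite negative limit at $S$, and the solution continues. Therefore $S=+\infty$.

It remains to prove that $\E\to0$. Suppose instead that $\E\to\E_\infty\in\,]0,1/4[$. By \eqref{eq:cons}, $\mu+\nu$ is bounded, because $f$ is bounded and $\s$ is nondecreasing. Then \eqref{eq:energy} gives
$$\nu\sim-\mu\sim\beta r^2,\qquad\beta=\g\E_\infty/3 .$$
Since $|\mu|f'^2\le2\E$, the function $p$ is bounded, and so is $\dot p$ by \eqref{C}. Also $\dot\E\le-\beta p^2$ for large $r$. Thus $p^2$ is an integrable Lipschitz function of $\log r$, and $p\to0$. It follows that $V(f)\to\E_\infty$, so $f$ converges to some $\ell>0$ with $\ell\ne1$. But then \eqref{C} gives $\dot p\to\ell(1-\ell^2)/\beta\ne0$, which is impossible.
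\end{proof}

\begin{proof}[Proof of Theorems \ref{th:1} and \ref{th:3}]
By Propositions \ref{pr:exist}, \ref{pr:dich} and \ref{pr:large}, the slope $a^*$ gives a solution of \eqref{P}. Conversely, any solution of \eqref{P} is a regular solution of \eqref{C}, and its slope is positive because $f_0=0$. By Proposition \ref{pr:A0} this slope is $a^*$, and the continuation beyond the horizon is unique. This proves Theorem \ref{th:1}.

Theorem \ref{th:3} follows from the definition of $\A_0$, Lemmas \ref{le:horizon} and \ref{le:Y}, and Propositions \ref{pr:dich}, \ref{pr:small} and \ref{pr:large}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:4}]
By \eqref{eq:flux}, $(\s r\mu p^2)'=\s\big(2(2-Y)fp-Up^2\big)$. Therefore $\W=\s(2-Y+u\Gamma)$. Since $f>0$ and $(\s r^2\mu f')'=\s(2-Y)f$, an integration by parts gives
$$\int_0^R\big(\s r^2\mu\,\zeta'^2+\W\zeta^2\big)dr=\int_0^R\s\Big(r^2\mu f^2\big[(\zeta/f)'\big]^2+u\Gamma\zeta^2\Big)dr .$$
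The last integral is positive by Lemma \ref{le:key}.
\end{proof}

\section{Case $\g\ge3$: nonexistence without symmetry}\label{se:non}

Let $(M,h,N,\Phi)$ be a static solution. Equations \eqref{eq:einstein} amount to
\begin{equation}\label{eq:static}
\begin{gathered}
N\Ric_h-\n_h^2N=\g N(d\Phi\otimes d\Phi+Vh),\qquad\Delta_hN=-\g VN,\\
\dv_h(N\n_h\Phi)=-N(1-|\Phi|^2)\Phi .
\end{gathered}
\end{equation}
So \eqref{eq:einstein} also holds for the Riemannian metric $\hat g=N^2d\theta^2+h$ on $S^1\times{\rm int}\,M$. Operators without a subscript will refer to $\hat g$. For a vector field $X$ on $M$ we have $\dv X=N^{-1}\dv_h(NX)$. All integrals are taken over $M$ with the measure $N\,d{\rm vol}_h$. As observed in \cite{CFMR}, the vanishing of $N$ on $\partial M$ removes the boundary terms in the integrations by parts.

Fix an interior point $o$, and let $B_\rho$ be the ball of radius $\rho$ about $o$ in $M$.

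\begin{lemma}\label{le:vol}
We have $\int_{B_\rho}1\le c\rho^4$ for all $\rho\ge1$.
\end{lemma}
\begin{proof}
By \eqref{eq:static}, $N$ solves a linear homogeneous second order equation along each geodesic. Hence $\n_hN\ne0$ on $\partial M$. Since $\n_h^2N=0$ there, $\partial M$ is totally geodesic. So a shortest path between interior points cannot touch the boundary, and it is a geodesic.

We have $\Ric_h-N^{-1}\n_h^2N\ge0$. Under this condition, the comparison theorem \cite[Theorem A.1]{WW} states that $N^{-1}\dv_h(N\n_hs)\le3/s$ along minimizing geodesics from $o$, where $s$ is the distance from $o$. Thus the density of our measure in polar coordinates, divided by $s^3$, is nonincreasing up to the cut locus. The claim follows by integration.
\end{proof}

For $\rho\ge1$ let $\chi$ be a Lipschitz cut-off function with values in $[0,1]$, equal to $1$ in $B_\rho$ and to $0$ outside $B_{2\rho}$, with $|\n\chi|\le1/\rho$. We set
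$$w=1-|\Phi|^2,\qquad k=w(1-w),\qquad e=|\n\Phi|^2 .$$
The equation $\Delta\Phi=-w\Phi$ gives
\begin{equation}\label{eq:w}
\Delta w=2(k-e).
\end{equation}

\begin{lemma}\label{le:bound}
We have $|\Phi|\le1$.
\end{lemma}
\begin{proof}
Let $z=\max(-w,0)$. By \eqref{eq:w}, $-\Delta w\ge2z^2$ where $z>0$. Testing with $z\chi^6$,
$$2\int z^3\chi^6\le-\int|\n z|^2\chi^6-6\int z\chi^5\,\n z\cdot\n\chi\le9\int z^2\chi^4|\n\chi|^2 .$$
By H\"older's inequality and Lemma \ref{le:vol}, $\int z^3\chi^6\le c\int|\n\chi|^6\le c\rho^{-2}$. Letting $\rho\to+\infty$, we get $z=0$.
\end{proof}

Let $H=\n^2\Phi-\frac14(\Delta\Phi)\hat g$ be the trace-free Hessian of $\Phi$, and define
$$X^i=\tfrac43H^{ij}\cdot\n_j\Phi+\tfrac12k\,\n^iw .$$
This field is tangent to $M$. It is smooth up to the boundary, because the restriction of $H$ to $TM$ is $\n_h^2\Phi+\frac14w\Phi\,h$.

\begin{lemma}\label{le:div}
If $\g\ge3$, then
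$$\dv X\ge Q:=\tfrac43|H|^2+|\Phi|^2|\n w|^2+(e-k)^2+\tfrac13e^2 .$$
\end{lemma}
\begin{proof}
By the Ricci identity,
$$\n_i(H^{ij}\cdot\n_j\Phi)=|H|^2+\tfrac34\n\Delta\Phi\cdot\n\Phi+\Ric(\n\Phi,\n\Phi).$$
The field equation gives $\n\Delta\Phi\cdot\n\Phi=-we+\frac12|\n w|^2$. The symmetric tensor $d\Phi\otimes d\Phi$ has trace $e$ and rank at most $3$, so
$$\Ric(\n\Phi,\n\Phi)=\g\big(|d\Phi\otimes d\Phi|^2+\tfrac14w^2e\big)\ge e^2+\tfrac34w^2e .$$
Therefore
$$\tfrac43\n_i(H^{ij}\cdot\n_j\Phi)\ge\tfrac43|H|^2+\tfrac12|\n w|^2-ke+\tfrac43e^2 .$$
On the other hand, by \eqref{eq:w},
$$\tfrac12\dv(k\n w)=k(k-e)+\tfrac12(1-2w)|\n w|^2 .$$
The sum of the two right-hand sides is $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
Each of $|H|$, $e$ and $|k|$ is at most $cQ^{1/2}$. By Lemma \ref{le:bound}, $|\n w|\le2\sqrt e$. Hence $|X|\le cQ^{3/4}$. We multiply the inequality of Lemma \ref{le:div} by $\chi^4$ and integrate:
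$$\int Q\chi^4\le4\int|X|\chi^3|\n\chi|\le c\Big(\int_{M\setminus B_\rho}Q\chi^4\Big)^{3/4}\Big(\int|\n\chi|^4\Big)^{1/4}.$$
By Lemma \ref{le:vol} the last factor is bounded independently of $\rho$. This shows first that $Q$ is integrable. Then the right-hand side tends to $0$ as $\rho\to+\infty$, so $Q=0$. In particular $e=0$, and $\Phi$ is constant.

Finally, a regular solution of \eqref{C} defines a static solution with $N=\s\sqrt\mu$. It is smooth at the centre, because $f$ is odd and $\mu$ is even. If $R_a=+\infty$, then $M=\R^3$ is complete, since $\mu\le1$. If $R_a<+\infty$, then $M$ is the closed ball of radius $R_a$, and by Lemma \ref{le:horizon} all data are smooth in the coordinate $\sqrt{R_a-r}$ near the boundary. Hence $a=0$, and \eqref{P} has no solution.
\end{proof}

\end{document}
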